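\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sC}{\mathscr C}
\newcommand{\sL}{\mathscr L}
\newcommand{\sT}{\mathscr T}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Nt}{|\hskip-0.04cm|\hskip-0.04cm|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
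\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\title{Sharp hypocoercivity for linear kinetic equations\\ in Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove hypocoercivity for linear kinetic equations conserving mass, momentum and energy, such as the linearized Boltzmann and Landau equations, in every bounded Lipschitz domain and for Maxwell boundary conditions with a merely measurable accommodation coefficient $\alpha$. We also determine the rate. Up to constants independent of $\alpha$ and of the Knudsen number $\eps\le1$, the relaxation time is the inverse of the first positive eigenvalue of the Stokes--Fourier system with wall friction $\alpha/\eps$. More generally, there is a spectral gap for every impermeable and dissipative wall. The gap can be lost in H\"older domains.
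\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The problem}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set which is locally the subgraph of a Lipschitz function. We place its barycenter at the origin. The outward normal $n$ exists almost everywhere for the surface measure $\mathrm d\sigma$, and we set $\Sigma_\pm:=\{(x,v)\in\partial\Omega\times\R^d;\ \pm n(x)\cdot v>0\}$. For $\eps\in(0,1]$ we consider
\begin{align}
\partial_tf&=\sL f:=-\eps^{-1}v\cdot\nabla_xf+\eps^{-2}\sC f&&\text{in }(0,\infty)\times\Omega\times\R^d,\label{eq:main}\\
\gamma_-f(x,v)&=(1-\alpha(x))\,\gamma_+f(x,R_xv)+\alpha(x)\,D\gamma_+f(x)&&\text{on }(0,\infty)\times\Sigma_-,\label{eq:bc}
\end{align}
where $\gamma_\pm f$ is the restriction to $\Sigma_\pm$ of the trace $\gamma f$.

\smallskip\noindent{\it Motivation.}
This system governs small fluctuations of a gas of density $\mu(1+f)$ around the Maxwellian $\mu(v)=(2\pi)^{-d/2}e^{-|v|^2/2}$, on the diffusive time scale. Bernou, Carrapatoso, Mischler and Tristani \cite{BCMT} proved that $\sL$ is hypocoercive, uniformly in $\eps$, when the distance to $\partial\Omega$ is of class $W^{3,\infty}$ and $\alpha$ is a fixed Lipschitz function. This leaves out containers with edges and walls made of several materials. It also leaves open how the rate depends on $\alpha$. We address both points.

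\smallskip\noindent{\it The boundary condition.}
In \eqref{eq:bc}, $\alpha:\partial\Omega\to[0,1]$ is any measurable function, and
$$
R_xv:=v-2(n\cdot v)n,\qquad Dg(x):=\sqrt{2\pi}\int_{n\cdot w>0}g(x,w)\,(n\cdot w)\,\mu(w)\dd w .
$$
The sets $\Sigma_\pm$ carry the measure $|n\cdot v|\,\mu\dd v\dd\sigma$. Thus $D$ and $D^\perp:=1-D$ are orthogonal projections of $L^2(\Sigma_+)$.

\smallskip\noindent{\it The collisional operator.}
Let $H:=L^2(\mu\dd v)$, with scalar product $(\cdot,\cdot)$, and $\cH:=L^2(\Omega;H)$, with scalar product $\la\cdot,\cdot\ra$ and norm $\|\cdot\|$. The operator $\sC$ acts on $v$ only.
\begin{itemize}
\item[(A1)] $\sC$ is self-adjoint and nonpositive on $H$, with kernel $\mathrm{span}\{1,v_1,\dots,v_d,|v|^2\}$.
\end{itemize}
We write $\pi$ for the orthogonal projection onto this kernel, and $g^\perp:=g-\pi g$. Let $E$ be the quadratic form of $-\sC$, let $V$ be its domain with norm $(\|g\|_H^2+E(g))^{1/2}$, and let $V_1:=\{g\in V;\ |v|g\in H\}$. We set $\cV:=L^2(\Omega;V)$ and $\cE:=\int_\Omega E\dd x$.
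\begin{itemize}
\item[(A2)] There is $\lambda>0$ such that $E(g)\ge\lambda\|g^\perp\|_H^2$ on $V$.
\item[(A3)] No nonzero polynomial of degree at most $3$ is orthogonal to $V_1$.
\item[(A4)] Multiplication by any $\varphi\in C_c^\infty(\R^d)$ is bounded on $V$.
\end{itemize}
Conditions (A1)--(A3) follow from the hypotheses of \cite{BCMT}, where polynomials of degree at most $4$ lie in $\Dom(\sC)$. Condition (A4) gives $C_c^\infty\subset V_1$, hence (A3). All four hold for the linearized BGK operator, and for the linearized Boltzmann (with or without cutoff) and Landau operators whenever these have a spectral gap. For (A4), the reason is that in each case the norm of $V$ controls a local $H^s$ norm, and is controlled by it on functions with a given compact support; see \cite{Guo02,GS}.

In a rough domain one has to say which operator $\sL$ is meant. For bounded or cutoff $\sC$, it is the closure of \eqref{eq:main} on functions with square integrable traces satisfying \eqref{eq:bc}. For general $\sC$, Section~\ref{sec:op} constructs an extension of that operator which generates a contraction semigroup $S(t)$. We do not prove that this extension is unique. The results hold for every operator satisfying Definition~\ref{def:real}, which asks for the weak form of the equation, the entropy inequality and two consequences of \eqref{eq:bc}.

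\subsection{Conservation laws}

Let $\cR_\Omega$ be the space of rigid fields $R(x)=Ax+b$, with $A$ skew-symmetric, such that $R\cdot n=0$ on $\partial\Omega$. A tangent divergence-free field has zero mean, so $b=0$. Define
$$
\cN:=\mathrm{span}\{1,\ |v|^2,\ R(x)\cdot v;\ R\in\cR_\Omega\},\qquad
\cN_\alpha:=\begin{cases}\cN&\text{if }\alpha=0\text{ a.e.},\\ \mathrm{span}\{1\}&\text{otherwise.}\end{cases}
$$
The moments of a solution against $\cN_\alpha$ are conserved. If $\alpha$ is small, or lives on a small set, energy and angular momentum are almost conserved and the relaxation is slow. To measure this effect we use the form
\begin{equation}\label{eq:A}
\cA(u,\vartheta):=\int_\Omega\big(|\nabla^su|^2+|\nabla\vartheta|^2\big)\dd x+\frac1\eps\int_{\partial\Omega}\alpha\,\big(|u|^2+\vartheta^2\big)\dd\sigma ,
\end{equation}
where $\nabla^s$ is the symmetric gradient. It is defined on \emph{admissible} pairs, that is, $(u,\vartheta)\in H^1(\Omega)^d\times H^1(\Omega)$ with $\Div u=0$ in $\Omega$ and $u\cdot n=0$ on $\partial\Omega$. We denote by
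$$
\Lambda=\Lambda(\Omega,\alpha/\eps)>0
$$
the smallest positive eigenvalue of $\cA$ with respect to the $L^2(\Omega)$ norm. Up to the values of the transport coefficients, this is the spectral gap of the Stokes--Fourier system with Navier and Robin conditions, which arises in the hydrodynamic limit \cite{MSR}.

\subsection{Main results}

\begin{theo}\label{theo:hypo}
Assume (A1), (A2) and (A4). There is $\kappa>0$, depending only on $\Omega$ and $\sC$, with the following property. For every measurable $\alpha:\partial\Omega\to[0,1]$ and every $\eps\in(0,1]$, there is a scalar product on $\cH$ whose norm satisfies $\|f\|^2\le\Nt f\Nt^2\le2\|f\|^2$ and such that
$$
\la\!\la-\sL f,f\ra\!\ra\ge\kappa\,\Lambda\,\Nt f\Nt^2+\frac\lambda{\eps^2}\|f^\perp\|^2\qquad\text{for all }f\in\Dom(\sL)\cap\cN_\alpha^\perp .
$$
\end{theo}

The factor $\Lambda$ cannot be improved. Let $\Theta(t)$ be the norm of $S(t)$ on $\cN_\alpha^\perp$.

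\begin{theo}\label{theo:rate}
Under the same assumptions, there are $\kappa,C,\Lambda_*>0$, depending only on $\Omega$ and $\sC$, such that for all $\alpha$, $\eps$ and $t\ge0$,
\begin{equation}\label{eq:two}
1-C\sqrt{\Lambda t}\ \le\ \Theta(t)\ \le\ e^{-\kappa\Lambda(t-\eps)} .
\end{equation}
In particular the relaxation time $\inf\{t;\ \Theta(t)\le1/2\}$ is comparable to $1/\Lambda$. If $\Lambda\le\Lambda_*$, one also has $\Theta(t)\ge e^{-C\Lambda t}$ for all $t\ge0$.
\end{theo}

For instance, $\Lambda\asymp\min(1,\alpha/\eps)$ for constant $\alpha>0$. If $\Omega$ is the unit ball of $\R^3$ and $\alpha$ is the indicator of a cap of small radius $r$, then $\Lambda\asymp r^4/(r+\eps)$; see Remark~\ref{rem:ex}. When $\Lambda>\Lambda_*$ the relaxation time is of order one, and we do not prove an exponential lower bound for large times.

The existence of a gap requires neither (A4) nor the Maxwell law. In the next statement, a \emph{realization} of \eqref{eq:main} is any generator associated with a wall that lets no mass through and does not increase the $\cH$ norm (Definition~\ref{def:real}). The reflection law may be nonlocal.

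\begin{theo}\label{theo:wall}
Assume (A1)--(A3), and let $\sL$ be any realization of \eqref{eq:main}. Then $\ker\sL\subset\cN$. Moreover, there are $\kappa>0$, depending on $\sL$, and an equivalent scalar product on $\cH$ such that $\la\!\la-\sL f,f\ra\!\ra\ge\kappa\Nt f\Nt^2$ on $\Dom(\sL)\cap(\ker\sL)^\perp$.
\end{theo}

An element of $\cN$ satisfies \eqref{eq:bc} only if it belongs to $\cN_\alpha$. So, for a generator whose domain consists of functions satisfying \eqref{eq:bc}, Theorem~\ref{theo:wall} gives the conclusion of \cite[Theorem~1.1]{BCMT} for Lipschitz $\Omega$ and measurable $\alpha$, with no additional hypothesis on $\sC$.

Compared with \cite{BCMT}, these results bring three improvements.

\smallskip
-- The domain is only Lipschitz. Theorem~\ref{theo:wall} fails in the class $C^{0,s}$ for every $s<1$, and for diffuse reflection the gap can be lost when $s<1/2$ (Proposition~\ref{prop:cusp}).

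\smallskip
-- No regularity of $\alpha$ is needed, and other laws are covered, including those of Cercignani and Lampis (Remark~\ref{rem:CL}).

\smallskip
-- The rate is identified from above and from below, jointly in $\alpha$ and $\eps$.

\medskip
The proof in \cite{BCMT} builds correctors from $H^2$ solutions of Poisson and Lam\'e problems. That regularity is not available here, and we proceed in three steps.

\smallskip
(i) On a time interval of length $\eps$, a Ne\v cas inequality in space and time shows that a solution which dissipates little is close to $\cN$. The wall enters only through its impermeability.

\smallskip
(ii) We average in time and split the macroscopic part into an $H^1$ function and a remainder which is smaller by a factor $\eps$. A trace estimate on a fixed ball of outgoing velocities then transfers the kinetic boundary dissipation to the $H^1$ part, with the weight $\alpha/\eps$. The function $\alpha$ is never differentiated.

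\smallskip
(iii) A Hardy inequality near the axes of symmetry of $\Omega$ turns the $H^1$ part into an admissible pair, to which the definition of $\Lambda$ applies.

\smallskip
Step (i) uses known ideas. The macroscopic equations are Guo's \cite{Guo03}, and the classification of their exact solutions is classical, see \cite{Desv}. Space-time inequalities of Poincar\'e--Lions type were used for Fokker--Planck equations in \cite{AAMN,CLW}. The closest work is that of Dietert, H\'erau, Hutridurga and Mouhot \cite{DHHM}. They use the Bogovski\u\i\ operator along trajectories and allow general boundary operators and degenerate collisions, for equations conserving only mass in smooth domains. In step (ii), the multiplier argument for traces is standard, see \cite{Mis}; for the difficulties of the full trace problem we refer to \cite{NV,Val}.

\medskip
For the linearized Boltzmann equation, $L^2$ decay in bounded domains goes back to Guo \cite{Guo10}, and a constructive proof for constant positive $\alpha$ is due to Briant and Guo \cite{BG}. After \cite{BCMT}, Chen and Duan \cite{CD} treated a wall with specular and diffuse parts. Medina \cite{Med1} proved the required $H^2$ estimates in a circular cylinder with diffuse bases and specular side, and later allowed small variations of the wall temperature \cite{Med2}. Guo, Jung and Zhou \cite{GJZ} established the diffusive limit in smooth domains for all constant $\alpha$, treating the regimes $\eps\lesssim\alpha$ and $\alpha\ll\eps$ separately. We know of no earlier result for general Lipschitz domains or measurable $\alpha$, and of no two-sided estimate such as \eqref{eq:two}.

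\smallskip
Section~\ref{sec:ineq} contains the functional inequalities and Section~\ref{sec:op} the construction of $\sL$. The three theorems are proved in Sections~\ref{sec:proof}, \ref{sec:rate} and \ref{sec:wall}. Constants implicit in $\lesssim$ never depend on $\alpha$ or $\eps$.

\section{Functional inequalities}\label{sec:ineq}

\subsection{The divergence equation}

We use the following form of Bogovski\u\i's theorem \cite[Theorem~2.5]{GHH}; see also \cite{CM}.

\begin{theo}\label{theo:bog}
Let $U\subset\R^N$ be a bounded connected Lipschitz domain. There is a linear map $\cB:C_c^\infty(U)\to C_c^\infty(U)^N$ with $\Div\cB h=h$ whenever $\int_Uh=0$. It extends to a bounded map from $(H^1(U))'$ to $L^2(U)^N$, and from $H^j_0(U)$ to $H_0^{j+1}(U)^N$ for each integer $j\ge0$.
\end{theo}

Fix $\omega\in C_c^\infty(U)$ with integral $1$, and define $\cG$ by $\la\cG W,h\ra:=-\la W,\cB(h-\omega\int h)\ra$. By duality,
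\begin{equation}\label{eq:G}
w=\la w,\omega\ra+\cG\nabla w,\qquad \cG:H^{j-1}(U)^N\to H^j(U)\ \text{ is bounded for all integers }j\le1 .
\end{equation}
Apply \eqref{eq:G} to the second derivatives of $w$, then to the first ones, then to $w$, each time subtracting a polynomial to remove the constant. This gives the Ne\v cas inequality
\begin{equation}\label{eq:necas}
\inf_{\deg P\le2}\|w-P\|_{L^2(U)}\lesssim\|\nabla^3w\|_{H^{-3}(U)} .
\end{equation}
We shall also use the identity
\begin{equation}\label{eq:korn}
\partial_j\partial_kb_i=\partial_j(\nabla^sb)_{ik}+\partial_k(\nabla^sb)_{ij}-\partial_i(\nabla^sb)_{jk}.
\end{equation}
Together with \eqref{eq:G}, it yields Korn's inequality $\|b\|_{H^1}\lesssim\|\nabla^sb\|_{L^2}+\|b\|_{L^2}$.

\subsection{The Stokes--Fourier eigenvalues}

Let $q(v):=(|v|^2-d-2)/\sqrt{2d+4}$ and
$$
\cZ:=\{\psi=\varrho+u(x)\cdot v+\vartheta(x)q(v);\ \varrho\in\R,\ (u,\vartheta)\text{ admissible}\}\subset\cH,\qquad\cA(\psi):=\cA(u,\vartheta).
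$$
By the inequalities of Korn and Rellich, $\cA$ has discrete spectrum with respect to the norm of $\cH$. A nonzero $R\in\cR_\Omega$ vanishes only on a subspace of codimension at least $2$, which is $\sigma$-negligible. Hence the null space of $\cA$ on $\cZ$ is $\cN_\alpha$. Let $0<\Lambda_1\le\Lambda_2\le\cdots$ be the other eigenvalues, with orthonormal eigenfunctions $\psi_1,\psi_2,\dots$, and let $m:=\dim\cN$.

\begin{lem}\label{lem:eig}
One has $\Lambda\le\Lambda_1\le2\Lambda$, $\Lambda_1\lesssim1$ and $\Lambda_{m+1}\ge c_1$, where $c_1\in(0,1]$ depends only on $\Omega$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:eig}]
Since $(q,q)=1$ and $(q,1)^2=2/(d+2)$, any $\psi\in\cZ$ orthogonal to $1$ satisfies
$$
\|\psi\|^2=\|u\|_{L^2}^2+\|\vartheta\|_{L^2}^2-\frac2{(d+2)|\Omega|}\Big(\int_\Omega\vartheta\Big)^2 .
$$
This lies between one half of $\|u\|_{L^2}^2+\|\vartheta\|_{L^2}^2$ and the whole of it, which gives the first claim. For the second, test with $\vartheta q$, where $\vartheta\in C_c^\infty(\Omega)$ has zero mean. Finally, $\mathrm{span}(\psi_1,\dots,\psi_{m+1})$ contains a unit vector orthogonal to $\cN$. At this vector, $\cA$ is at least the first positive eigenvalue of the form with $\alpha=0$.
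\end{proof}

\subsection{A Hardy inequality and tangent fields}

As $n$ is merely bounded, one cannot remove the normal component of an $H^1$ field and stay in $H^1$. We project instead on a rigid field.

\begin{lem}\label{lem:tangent}
Let $R\in\cR_\Omega$ and $u\in H^1(\Omega)^d$. There is a divergence-free field $\tilde u\in H^1(\Omega)^d$ such that
$$
\tilde u\cdot n=0\ \text{ and }\ |\tilde u|\le|u|\ \text{ on }\partial\Omega,\qquad\|\tilde u-R\|_{H^1}\le C\|u-R\|_{H^1},
$$
where $C$ depends only on $\Omega$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:tangent}]
If $R=0$, take $\tilde u=0$. Otherwise, by homogeneity, assume that $R=Ax$ where $A$ has operator norm $1$. Set $\rho(x):=(|Ax|^2+\dist(x,\partial\Omega)^2)^{1/2}$.

\smallskip\noindent{\sl Step 1. We prove that, uniformly in $A$,}
\begin{equation}\label{eq:hardy}
\|w/\rho\|_{L^2(\Omega)}\lesssim\|w\|_{H^1(\Omega)} .
\end{equation}
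Since $R\cdot\nabla\mathbf 1_\Omega=0$, the rotations $e^{tA}$ preserve $\Omega$, and $n(e^{tA}x)=e^{tA}n(x)$. Let $\Pi$ be an invariant plane on which $e^{tA}$ is the rotation of angle $t$. The orthogonal projection $y$ of $x$ on $\Pi$ satisfies $|y|\le|Ax|$.

There are $r_0,c_0>0$ such that every $x_0\in\partial\Omega$ has a unit vector $\xi$ with $n\cdot\xi\ge c_0$ a.e.\ on $\partial\Omega\cap B(x_0,r_0)$. Suppose that $|Ax_0|\le r_0/(4\pi)$. For $0\le t\le2\pi$, the map $e^{-tA}$ sends $B(x_0,r_0/2)$ into $B(x_0,r_0)$, so $n\cdot e^{tA}\xi\ge c_0$ on $\partial\Omega\cap B(x_0,r_0/2)$. The same bound then holds for
$$
\bar\xi:=\frac1{2\pi}\int_0^{2\pi}e^{tA}\xi\dd t ,
$$
and $\bar\xi$ is orthogonal to $\Pi$. (In particular, there is no such $x_0$ when $d=2$.)

In $B(x_0,r_0/2)$, the function $\mathbf 1_\Omega$ is therefore nonincreasing along every vector within distance $c_0$ of $\bar\xi$. It follows that, in a ball $B(x_0,r_1)$, the set $\Omega$ is a Lipschitz subgraph $\{x_d<h(y,z)\}$. Here $x_d$ is the coordinate along $\bar\xi$, $z\in\R^{d-3}$, and both $r_1$ and the Lipschitz constant depend only on $r_0$ and $c_0$. Put $s:=h(y,z)-x_d$. The coordinates $(y,z,s)$ are bi-Lipschitz, and $|y|^2+s^2\lesssim\rho^2$ in $\Omega\cap B(x_0,r_1/2)$.

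For each $z$, apply Hardy's inequality in the three-dimensional half-space,
$$
\int_{s>0}\frac{W^2}{|y|^2+s^2}\dd y\dd s\le4\int_{s>0}|\nabla_{y,s}W|^2\dd y\dd s ,
$$
to the product of $w$ by a cutoff function. This gives \eqref{eq:hardy} with the left side restricted to $B(x_0,r_1/4)$. If $\rho(x)\le\eta$, a boundary point $x_0$ nearest to $x$ satisfies $|x-x_0|\le\eta$ and $|Ax_0|\le2\eta$. So, for a small $\eta$ depending only on $\Omega$, a bounded number of these balls cover $\{\rho\le\eta\}$. This proves \eqref{eq:hardy}.

\smallskip\noindent{\sl Step 2.}
The matrix $M:=\rho^{-2}R\otimes R$ satisfies $|M|\le1$ and $|\nabla M|\lesssim1/\rho$. By \eqref{eq:hardy}, the field $w:=M(u-R)$ obeys $\|w\|_{H^1}\lesssim\|u-R\|_{H^1}$. Almost everywhere on $\partial\Omega$, $M$ is the orthogonal projection on the line spanned by $R$. There, $R+w=Mu$ is tangent and not longer than $u$. In particular $\int_\Omega\Div w=0$, and $\tilde u:=R+w-\cB\Div w$ has all the required properties.
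\end{proof}

\subsection{Traces on outgoing velocities}

Using Lipschitz charts, we fix finitely many open balls $U_k$ covering $\partial\Omega$, open balls $B_k$ of velocities, and $c_0,\eta_0>0$, such that for every $v$ in the doubled ball $2B_k$:
\begin{itemize}
\item $n(x)\cdot v\ge c_0$ for a.e.\ $x\in\partial\Omega\cap2U_k$;
\item $x-\eta v\in\Omega$ for $x\in\overline\Omega\cap2U_k$ and $0<\eta\le\eta_0$.
\end{itemize}
Let $\Gamma_k:=\partial\Omega\cap U_k$. For $g\in\cV$ and $\ell\in\cV'$, the equation $v\cdot\nabla g=\ell$ means that $\la\ell,\chi\phi\ra=-\la g,\phi\,v\cdot\nabla\chi\ra$ for all $\chi\in C_c^\infty(\Omega)$ and $\phi\in V_1$.

\begin{lem}\label{lem:trace}
Assume (A4), and let $v\cdot\nabla g=\ell$ with $g\in\cV$, $\ell\in\cV'$. There is a unique $\gamma g\in L^2(\Gamma_k\times B_k)$ such that
\begin{equation}\label{eq:green}
\int_{\Gamma_k\times B_k}\gamma g\,\psi\,(n\cdot v)\,\mu\dd v\dd\sigma=\la\ell,\psi\ra+\la g,v\cdot\nabla\psi\ra
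\end{equation}
for all $\psi=\chi(x)\phi(v)$ with $\chi\in C_c^\infty(U_k)$ and $\phi\in C_c^\infty(B_k)$. Moreover,
\begin{equation}\label{eq:trace}
\|\gamma g\|_{L^2(\Gamma_k\times B_k)}^2\lesssim\|g\|^2+\|g\|_\cV\|\ell\|_{\cV'} .
\end{equation}
The constant depends on $\sC$ only through the norm on $V$ of one multiplier in (A4).
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Let $g_\eta(x):=\int g(x-\eta y)\zeta(y)\dd y$, where $\zeta\in C_c^\infty(B_k)$ has integral $1$, and define $\ell_\eta$ in the same way. On $\overline\Omega\cap2U_k$ these are smooth functions of $x$ with values in $V$ and $V'$. They converge to $g$ and $\ell$ in $L^2$, and $v\cdot\nabla g_\eta(x)=\ell_\eta(x)$ against every element of $V_1$.

Take nonnegative $\chi_0\in C_c^\infty(2U_k)$ and $\varphi_0\in C_c^\infty(2B_k)$, equal to $1$ on $U_k$ and $B_k$. By (A4), $\varphi_0g_\eta(x)\in V_1$, and the divergence theorem gives
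$$
\int_{\partial\Omega\times\R^d}\chi_0\varphi_0\,g_\eta^2\,(n\cdot v)\,\mu\dd v\dd\sigma=\la(v\cdot\nabla\chi_0)\varphi_0g_\eta,g_\eta\ra+2\la\ell_\eta,\chi_0\varphi_0g_\eta\ra .
$$
The weight on the left is nonnegative, and bounded below on $\Gamma_k\times B_k$. The same identity for $g_\eta-g_{\eta'}$ shows that the traces converge in $L^2(\Gamma_k\times B_k)$. Both \eqref{eq:green} and \eqref{eq:trace} follow in the limit. Uniqueness holds because the test functions span a dense subspace.
\end{proof}

\section{The linear operator}\label{sec:op}

For $f\in\Dom(\sL)$ we write $\cD(f):=\la-\sL f,f\ra$.

\begin{defi}\label{def:real}
A \emph{realization} of \eqref{eq:main} is the generator $\sL$ of a strongly continuous semigroup $S(t)$ on $\cH$ such that every $f\in\Dom(\sL)$ belongs to $\cV$ and satisfies:
\begin{itemize}
\item[(L1)] $\cD(f)\ge\eps^{-2}\cE(f)$;
\item[(L2)] $\eps\la\sL f,\psi\ra=\la f,v\cdot\nabla\psi\ra-\eps^{-1}\cE(f,\psi)$, both for $\psi=\chi(x)\phi(v)$ with $\chi\in C_c^\infty(\Omega)$, $\phi\in V_1$, and for $\psi=\chi(x)$ with $\chi\in C^\infty(\overline\Omega)$.
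\end{itemize}
Under (A4), the realization has \emph{accommodation coefficient $\alpha$}, with constant $K$, if moreover:
\begin{itemize}
\item[(M1)] for $\psi=\varrho+u\cdot v+\vartheta q$ with $\varrho,u,\vartheta\in H^1(\Omega)$ and $u\cdot n=0$ on $\partial\Omega$,
$$
\big|\eps\la\sL f,\psi\ra-\la f,v\cdot\nabla\psi\ra\big|^2\le K\eps\,\cD(f)\int_{\partial\Omega}\alpha\,(|u|^2+\vartheta^2)\dd\sigma ;
$$
\item[(M2)] for every $k$, $\displaystyle\ \int_{\Gamma_k}\alpha(x)\inf_{c\in\R}\int_{B_k}|\gamma f(x,v)-c|^2\dd v\dd\sigma\le K\eps\,\cD(f)$.
\end{itemize}
\end{defi}

The second family of test functions in (L2) expresses impermeability. The trace in (M2) exists by Lemma~\ref{lem:trace}, since $v\cdot\nabla f=-\eps\sL f+\eps^{-1}\sC f\in\cV'$. We shall prove Theorems~\ref{theo:hypo} and \ref{theo:rate} for every realization with accommodation coefficient $\alpha$, with constants depending on $\Omega$, $\sC$ and $K$. We first check that \eqref{eq:bc} provides one.

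By the area formula, almost every line of direction $v$ meets $\partial\Omega$ transversally at finitely many points. Up to a null set, $\Omega$ is thus a union of chords, indexed by their outgoing endpoints with the measure $|n\cdot v|\dd\sigma$. If $f$ and $v\cdot\nabla f$ belong to $\cH$, then $f$ is absolutely continuous on almost every chord, which defines $\gamma_\pm f$. Green's formula holds, chord by chord, as soon as the traces are square integrable. Let $\sT:=v\cdot\nabla$, with domain
$$
\Dom(\sT):=\{f\in\cH;\ v\cdot\nabla f\in\cH,\ \gamma_\pm f\in L^2(\Sigma_\pm),\ f\text{ satisfies \eqref{eq:bc}}\}.
$$

\begin{prop}\label{prop:exist}
Assume (A1) and (A4). The operator $-\eps^{-1}\sT+\eps^{-2}\sC$, defined on $\{f\in\Dom(\sT);\ \sC f\in\cH\}$, extends to a realization with accommodation coefficient $\alpha$ and with $K$ depending only on $\Omega$. If $\sC+\nu(v)$ is bounded on $H$ for some function $0\le\nu\lesssim1+|v|$, this extension is the closure.
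\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
{\sl Step 1. Boundary terms.}
For $f\in\Dom(\sT)$, Green's formula and the change of variables $v\mapsto R_xv$ give, as in \cite[Lemma~3.1]{BCMT},
$$
\la\sT f,f\ra=\frac12\int_{\Sigma_+}\alpha(2-\alpha)|D^\perp\gamma_+f|^2\ge\frac12\int_{\Sigma_+}\alpha|D^\perp\gamma_+f|^2 .
$$
If $\psi$ is as in (M1), its trace is invariant under $R_x$, so that
$$
\la\sT f,\psi\ra+\la f,v\cdot\nabla\psi\ra=\int_{\Sigma_+}\alpha\,D^\perp\gamma_+f\,(u\cdot v+\vartheta q).
$$
Hence (L1), (L2) and (M1) hold on $\Dom(\sT)$ when $\sC$ is bounded. So does (M2), with the choice $c=D\gamma_+f(x)$.

\smallskip\noindent{\sl Step 2. Cutoff operators.}
Let $0\le h\le1$ and $f^0:=0$. Solve $(1+\eps^{-2}\nu)f^{i+1}+\eps^{-1}v\cdot\nabla f^{i+1}=h$ along chords, taking as incoming data the right side of \eqref{eq:bc} evaluated at $f^i$. The sequence and its traces increase and stay below $1$. As $\Sigma_\pm$ has finite measure, the limit is a bounded element of $\Dom(\sT)$. Therefore $1+\eps^{-1}\sT+\eps^{-2}\nu$ has dense range on such functions. By bounded perturbation, the closure of $-\eps^{-1}\sT+\eps^{-2}\sC$ is maximal dissipative whenever $\sC+\nu$ is bounded. The last assertion will thus follow from the first.

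\smallskip\noindent{\sl Step 3. General operators.}
Let $\sC_j:=\sC(1-\sC/j)^{-1}$, with forms $E_j$ and $\cE_j$. Let $\sL_j$ be the corresponding closed operator from Step~2. Along a subsequence, the contractions $(1-\sL_j)^{-1}$ converge in the weak operator topology to some $J$. Given $h\in\cH$, put $f:=Jh$ and choose $f_j\in\Dom(\sT)$ with $(1-\sL_j)f_j\to h$ strongly. Then $f_j\rightharpoonup f$ and
\begin{equation}\label{eq:limsup}
\limsup_j\la-\sL_jf_j,f_j\ra\le\la h-f,f\ra .
\end{equation}
In particular, $(-\sC_j)^{1/2}f_j$ is bounded. Since $(-\sC_j)^{1/2}\psi\to(-\sC)^{1/2}\psi$ for $\psi\in\cV$, we obtain
$$
f\in\cV,\qquad\cE(f)\le\liminf_j\cE_j(f_j),\qquad\cE_j(f_j,\psi)\to\cE(f,\psi).
$$
So (L1), (L2) and (M1) hold with $f-h$ in place of $\sL f$. By (L2) and the density of $V_1$ in $H$, the map $J$ is injective. The operator $\sL:=1-J^{-1}$ is then dissipative and $1-\sL$ is onto, so $\sL$ generates a contraction semigroup. If $g\in\Dom(\sT)$ and $\sC g\in\cH$, then $\sL_jg\to-\eps^{-1}\sT g+\eps^{-2}\sC g$ strongly, which shows that $\sL$ is an extension.

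It remains to prove (M2). By the spectral theorem,
$$
E_j(g)=\min_{g_1\in V}\big\{E(g_1)+j\|g-g_1\|_H^2\big\},
$$
and the minimizer satisfies $\|g_1\|_H\le\|g\|_H$. Using $\varphi g_1$ as a competitor for $\varphi g$, we see that $\sC_j$ satisfies (A4) uniformly in $j$. Lemma~\ref{lem:trace}, applied with $\sC_j$, bounds $\gamma f_j$ in $L^2(\Gamma_k\times B_k)$. Passing to the limit in \eqref{eq:green} gives $\gamma f_j\rightharpoonup\gamma f$. The left side of (M2) is convex and continuous in $\gamma f$, so (M2) follows from \eqref{eq:limsup}.
\end{proof}

\begin{rem}\label{rem:CL}
The same proof applies to the law $\gamma_-f(x,R_xv)=(P_x\gamma_+f(x,\cdot))(v)$, where $P_x$ is a measurable family of Markov operators preserving the measure $(n\cdot v)_+\mu\dd v$, provided that in the corresponding $L^2$ norm
$$
\alpha(x)\|D^\perp g\|^2\lesssim\|g\|^2-\|P_xg\|^2,\qquad\|\phi-P_x^*\phi\|\lesssim\alpha(x)\|\phi\|
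$$
for all $g$ and all $\phi=u\cdot v+\vartheta q$ with $u\cdot n(x)=0$. Indeed, the second boundary term in Step~1 becomes $\int_{\Sigma_+}D^\perp\gamma_+f\,(\psi-P_x^*\psi)$. The Cercignani--Lampis operator \cite{CL} with coefficients $r_\perp,r_\parallel\in[0,1]$ is diagonalized by products of Laguerre polynomials in $(n\cdot v)^2/2$ and Hermite polynomials in the tangential velocity, with eigenvalues $(1-r_\perp)^i(1-r_\parallel)^{|l|}$. It satisfies both conditions when $r_\perp\asymp r_\parallel\asymp\alpha$.
\end{rem}

\section{Proof of Theorem~\ref{theo:hypo}}\label{sec:proof}

Let $\sL$ be a realization. For $f\in\Dom(\sL)$ we set
\begin{equation}\label{eq:delta}
g(\tau):=S(\eps\tau)f,\qquad\delta=\delta(f):=\int_0^1\cD(g(\tau))\dd\tau=\frac{\|f\|^2-\|S(\eps)f\|^2}{2\eps}.
\end{equation}
The aim is to bound $\delta$ from below by $\Lambda\|f\|^2$.

\subsection{Microscopic part and boundary terms}

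By (L1) and (A2),
\begin{equation}\label{eq:micro}
\lambda\|f^\perp\|^2\le\cE(f)\le\eps^2\cD(f).
\end{equation}

\begin{lem}\label{lem:slow}
If $\sL$ has accommodation coefficient $\alpha$, there is $C_1$, independent of $\alpha$ and $\eps$, such that
$$
|\la\sL f,\psi\ra|\le C_1\,\cA(\psi)^{1/2}\,\cD(f)^{1/2}\qquad\text{for all }f\in\Dom(\sL),\ \psi\in\cZ .
$$
In particular, $\cN_\alpha^\perp$ is invariant under $S(t)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:slow}]
We have $v\cdot\nabla\psi=\nabla^su:v\otimes v+q\,v\cdot\nabla\vartheta$. This function is orthogonal to $\ker\sC$ at each $x$, because $\Div u=0$ and $(v_iq,v_j)=0$. Hence $|\la f,v\cdot\nabla\psi\ra|\lesssim\|f^\perp\|\cA(\psi)^{1/2}$. The right side of (M1) is at most $K\eps^2\cD(f)\cA(\psi)$. We conclude with \eqref{eq:micro}.
\end{proof}

\subsection{Macroscopic part}

\begin{prop}\label{prop:macro}
Assume (A1)--(A3), and let $\sL$ be any realization. For every $f\in\Dom(\sL)$ there is $\phi_0\in\cN$ such that
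$$
\int_0^1\|g(\tau)-\phi_0\|^2\dd\tau\le C\,\delta(f),
$$
where $C$ depends only on $\Omega$ and $\sC$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:macro}]
Let $Q:=(0,1)\times\Omega$, which is a Lipschitz domain.

\smallskip\noindent{\sl Step 1. Macroscopic equations.}
For $\Phi=a+b\cdot v+c|v|^2$ with coefficients depending on $(\tau,x)$, the expression $(\partial_\tau+v\cdot\nabla)\Phi$ is a cubic polynomial in $v$. Its coefficients are given by
$$
\mathbf M(\Phi):=\big(\partial_\tau a,\ \ \partial_\tau b+\nabla a,\ \ \nabla^sb+\partial_\tau c\,I,\ \ \nabla c\big).
$$
By (A3), there are finitely many $\phi_i\in V_1$ such that each coefficient of a cubic polynomial is a fixed linear combination of its scalar products with the $\phi_i$. For $\chi\in C_c^\infty(Q)$, (L2) gives
$$
\int_0^1\la g,\phi_i\,(\partial_\tau+v\cdot\nabla)\chi\ra\dd\tau=\eps^{-1}\int_0^1\cE(g,\chi\phi_i)\dd\tau .
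$$
By \eqref{eq:micro}, the right side and the contribution of $g^\perp$ to the left side are both $\lesssim\sqrt\delta\,\|\chi\|_{H^1(Q)}$. Therefore
\begin{equation}\label{eq:M}
\|\mathbf M(\pi g)\|_{H^{-1}(Q)}\lesssim\sqrt\delta .
\end{equation}

\noindent{\sl Step 2. Reduction to polynomials.}
Write $\pi g=a+b\cdot v+c|v|^2$. Say that a derivative of order $j$ of $(a,b,c)$ is \emph{controlled} if it is a linear combination of derivatives of order $j-1$ of the components of $\mathbf M(\pi g)$. This is the case for $\partial_\tau a$ and $\nabla c$, and then for
$$
\partial_\tau^2b=\partial_\tau(\partial_\tau b+\nabla a)-\nabla\partial_\tau a,\qquad\partial_k\nabla^sb=\partial_k(\nabla^sb+\partial_\tau c\,I)-\partial_\tau\partial_kc\,I .
$$
By \eqref{eq:korn}, $\nabla^2b$ is controlled. So are
$$
\partial_\tau^3c\,I=\partial_\tau^2(\nabla^sb+\partial_\tau c\,I)-\nabla^s\partial_\tau^2b,\qquad\nabla^3a=\nabla^2(\partial_\tau b+\nabla a)-\partial_\tau\nabla^2b .
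$$
Thus all third derivatives of $a,b,c$ in $(\tau,x)$ are controlled, and their $H^{-3}(Q)$ norms are $\lesssim\sqrt\delta$.

Let $\mathcal P$ be the finite-dimensional space of functions $a+b\cdot v+c|v|^2$ whose coefficients are polynomials of degree at most $2$ in $(\tau,x)$. By \eqref{eq:necas} and \eqref{eq:micro}, there is $\Phi\in\mathcal P$ with
\begin{equation}\label{eq:poly}
\int_0^1\|g-\Phi\|^2\dd\tau\lesssim\delta .
\end{equation}

\noindent{\sl Step 3. Impermeability.}
On $\mathcal P$, define the seminorm
$$
\mathbf p(\Phi):=\|\mathbf M(\Phi)\|_{H^{-1}(Q)}+\sup_\chi\Big|\int_0^1\la\Phi,(\partial_\tau+v\cdot\nabla)\chi\ra\dd\tau\Big| ,
$$
where $\chi$ ranges over $C_c^\infty((0,1)\times\R^d)$ with $\|\chi\|_{H^1(Q)}\le1$. By (L2), the last integral vanishes when $\Phi$ is replaced by $g$. Hence \eqref{eq:M} and \eqref{eq:poly} give $\mathbf p(\Phi)\lesssim\sqrt\delta$.

Suppose that $a+b\cdot v+c|v|^2\in\mathcal P$ is in the null space of $\mathbf p$. It solves the free transport equation, and the divergence theorem gives $b\cdot n=0$ on $(0,1)\times\partial\Omega$. We have $c=c(\tau)$ and $\Div b=-d\,c'(\tau)$. Integrating over $\Omega$ shows that $c$ is constant. Then $\nabla^sb=0$, so $b(\tau,\cdot)\in\cR_\Omega$. The field $\partial_\tau b=-\nabla a$ is tangent, divergence-free and a gradient, so it vanishes. As $\partial_\tau a=0$, the null space of $\mathbf p$ is contained in $\cN$.

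Since $\mathcal P$ has finite dimension, the distance from $\Phi$ to $\cN$ is $\lesssim\mathbf p(\Phi)\lesssim\sqrt\delta$. With \eqref{eq:poly}, this ends the proof.
\end{proof}

\subsection{Energy and angular momentum}

We now compare $\delta$ with the form $\cA$.

\begin{prop}\label{prop:key}
Assume (A1), (A2), (A4), and let $\sL$ have accommodation coefficient $\alpha$. For every $f\in\Dom(\sL)$ there is $\psi\in\cZ$ such that
$$
\cA(\psi)+\|f-\psi\|^2\lesssim\delta(f).
$$
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\phi_0=\varrho_0+R\cdot v+\vartheta_0q\in\cN$ be given by Proposition~\ref{prop:macro}.

\smallskip\noindent{\sl Step 1. Time average.}
Fix $0\le\zeta\in C_c^\infty(0,1)$ with integral $1$, and let $F:=\int\zeta g\dd\tau\in\Dom(\sL)$. Then $\eps\sL F=-\int\zeta'(g-\phi_0)\dd\tau$. The form $\cD$ is nonnegative, hence convex, and it is continuous for the graph norm. We deduce
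\begin{equation}\label{eq:F}
\|F-\phi_0\|^2+\|\eps\sL F\|^2+\cD(F)\lesssim\delta .
\end{equation}

\noindent{\sl Step 2. Splitting of the macroscopic part.}
Say that a distribution on $\Omega$ is \emph{of class $j$} if it can be written $w_1+w_2$ with
$$
\|w_1\|_{H^j}\lesssim\sqrt\delta,\qquad\|w_2\|_{H^{j-1}}\lesssim\eps\sqrt\delta .
$$
By \eqref{eq:G}, if $j\le1$, $\nabla w$ is of class $j-1$ and $|\la w,\omega\ra|\lesssim\sqrt\delta$, then $w$ is of class $j$.

Write $\pi F-\phi_0=a+b\cdot v+c|v|^2$. Since $v\cdot\nabla\phi_0=0$, (L2) gives, in the sense of distributions on $\Omega$,
$$
\big(v\cdot\nabla(\pi F-\phi_0),\phi_i\big)=-(\eps\sL F,\phi_i)-\eps^{-1}E(F,\phi_i)-\Div\,(F^\perp,v\phi_i).
$$
By \eqref{eq:micro} and \eqref{eq:F}, the right side is of class $0$. Hence $\nabla a$, $\nabla^sb$ and $\nabla c$ are of class $0$. The $L^2$ norms of $a,b,c$ are $\lesssim\sqrt\delta$, which controls all the pairings with $\omega$ that we need. So $a$ and $c$ are of class $1$. By \eqref{eq:korn}, $\nabla^2b$ is of class $-1$, so $\nabla b$ is of class $0$ and $b$ is of class $1$.

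We have thus found $\Phi=\varrho+u\cdot v+\vartheta q$ such that
\begin{equation}\label{eq:split}
\|\varrho-\varrho_0\|_{H^1}+\|u-R\|_{H^1}+\|\vartheta-\vartheta_0\|_{H^1}\lesssim\sqrt\delta,\qquad\|\pi F-\Phi\|\lesssim\eps\sqrt\delta .
\end{equation}

\noindent{\sl Step 3. Boundary values.}
The function $h:=F-\Phi=F^\perp+(\pi F-\Phi)$ satisfies $\|h\|_\cV\lesssim\eps\sqrt\delta$. Moreover,
$$
v\cdot\nabla h=-\eps\sL F+\eps^{-1}\sC F-v\cdot\nabla(\Phi-\phi_0)
$$
has norm $\lesssim\sqrt\delta$ in $\cV'$. By \eqref{eq:trace},
$$
\|\gamma F-\gamma\Phi\|_{L^2(\Gamma_k\times B_k)}^2\lesssim\eps\delta ,
$$
where $\gamma\Phi$ is the usual Sobolev trace. Combining this with (M2) for $F$ and with $\alpha\le1$, we get
$$
\int_{\Gamma_k}\alpha\inf_{c\in\R}\int_{B_k}|u\cdot v+\vartheta q-c|^2\dd v\dd\sigma\lesssim\eps\delta .
$$
The functions $1,v_1,\dots,v_d,q$ are linearly independent on $B_k$, so the infimum is $\gtrsim|u|^2+\vartheta^2$. Summing over $k$ yields
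\begin{equation}\label{eq:bdry}
\frac1\eps\int_{\partial\Omega}\alpha\,(|u|^2+\vartheta^2)\dd\sigma\lesssim\delta .
\end{equation}

\noindent{\sl Step 4. Conclusion.}
Let $\tilde u$ be given by Lemma~\ref{lem:tangent}, and set $\psi:=\varrho_0+\tilde u\cdot v+\vartheta q\in\cZ$. Since $\nabla^sR=0$, the estimates \eqref{eq:split} and \eqref{eq:bdry} give $\cA(\psi)+\|\psi-\phi_0\|^2\lesssim\delta$. In particular $\int_0^1\|g-\psi\|^2\dd\tau\lesssim\delta$. Finally, by Lemma~\ref{lem:slow},
$$
\Big|\frac{\mathrm d}{\mathrm d\tau}\|g-\psi\|^2\Big|=2\eps\,\big|\cD(g)+\la\sL g,\psi\ra\big|\lesssim\cD(g)+\cA(\psi).
$$
The right side has integral $\lesssim\delta$ over $(0,1)$, so $\|g(0)-\psi\|^2\lesssim\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:hypo}}

Let $P_j$ be the orthogonal projection on $\mathrm{span}(\psi_1,\dots,\psi_j)$, with $P_0=0$. Let $f\in\Dom(\sL)\cap\cN_\alpha^\perp$. In Proposition~\ref{prop:key} we may replace $\psi$ by its projection on $\cN_\alpha^\perp$. Then $\|\psi-P_j\psi\|^2\le\cA(\psi)/\Lambda_{j+1}$, and we obtain
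\begin{equation}\label{eq:gap}
\min(1,\Lambda_{j+1})\,\|f-P_jf\|^2\le C_2\,\delta(f),\qquad j\ge0,
\end{equation}
with $C_2$ independent of $j$, $\alpha$ and $\eps$. For $j=0$, Lemma~\ref{lem:eig} turns this into
\begin{equation}\label{eq:gap0}
\delta(f)\ge2\kappa\Lambda\|f\|^2 .
\end{equation}
We use the classical Lyapunov construction
\begin{equation}\label{eq:norm}
\la\!\la f,h\ra\!\ra:=\la f,h\ra+\frac1\eps\int_0^\eps\la S(t)f,S(t)h\ra\dd t .
\end{equation}
As $S(t)$ is a contraction, $\|f\|^2\le\Nt f\Nt^2\le2\|f\|^2$. By \eqref{eq:micro} and \eqref{eq:gap0},
$$
\la\!\la-\sL f,f\ra\!\ra=\cD(f)+\delta(f)\ge\frac\lambda{\eps^2}\|f^\perp\|^2+\kappa\Lambda\Nt f\Nt^2 .
$$
This proves the theorem. \qed

\section{Optimality of the rate}\label{sec:rate}

The last expression in \eqref{eq:delta} defines $\delta(f)$ for all $f\in\cH$. By density, \eqref{eq:gap} and \eqref{eq:gap0} hold on the whole of $\cN_\alpha^\perp$.

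\begin{proof}[Proof of Theorem~\ref{theo:rate}]
{\sl Step 1. Proof of \eqref{eq:two}.}
Inequality \eqref{eq:gap0} means that $\Theta(\eps)^2\le1-4\kappa\Lambda\eps$. Iterating and using $\Theta\le1$ gives the upper bound.

Next, integrate Lemma~\ref{lem:slow} along a solution and use the Cauchy--Schwarz inequality. For $\psi\in\cZ$ and, by density, for every $f\in\cH$, we find
\begin{equation}\label{eq:drift}
|\la S(t)f-f,\psi\ra|\le C_1\big(t\,\cA(\psi)\big)^{1/2}\Big(\frac{\|f\|^2-\|S(t)f\|^2}2\Big)^{1/2}.
\end{equation}
The choice $f=\psi=\psi_1$ gives $\Theta(t)\ge1-C_1(\Lambda_1t/2)^{1/2}\ge1-C_1\sqrt{\Lambda t}$.

\smallskip\noindent{\sl Step 2. A gap among the small eigenvalues.}
Let $M:=\max(1,8C_1^2,4C_1^2C_2)$ and $\Lambda_*:=c_1M^{-m}/4$. Assume $\Lambda\le\Lambda_*$, so that $M^m\Lambda_1<c_1$. We claim that there is $1\le j\le m$ with
\begin{equation}\label{eq:pigeon}
\min(1,\Lambda_{j+1})\ge M\Lambda_j,\qquad\Lambda_j\le M^m\Lambda_1 .
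\end{equation}
Indeed, as long as the first inequality fails, induction gives $\Lambda_{j+1}<M^j\Lambda_1<c_1$. By Lemma~\ref{lem:eig}, this cannot go on up to $j=m$. We take the first $j$ for which the first inequality holds.

\smallskip\noindent{\sl Step 3. An invariant cone.}
We argue as for the cone condition in the theory of inertial manifolds \cite{MPS}. For $f\in\cN_\alpha^\perp$, set
$$
I(f):=\|P_jf\|^2-\|f-P_jf\|^2=2\|P_jf\|^2-\|f\|^2 .
$$
On the range of $P_j$ we have $\cA(\psi)\le\Lambda_j\|\psi\|^2$. So \eqref{eq:drift} gives $\|P_jS(\eps)f-P_jf\|\le C_1\eps(\Lambda_j\delta)^{1/2}$, and
$$
I(S(\eps)f)-I(f)\ge2\eps\delta-4C_1\eps(\Lambda_j\delta)^{1/2}\|P_jf\|\ge\eps\delta-4C_1^2\eps\Lambda_j\|P_jf\|^2 .
$$
By \eqref{eq:gap} and \eqref{eq:pigeon}, $\delta\ge4C_1^2\Lambda_j\|f-P_jf\|^2$. Therefore
$$
I(S(\eps)f)\ge(1-4C_1^2\eps\Lambda_j)\,I(f),\qquad\text{where }4C_1^2\eps\Lambda_j\le\tfrac12 .
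$$
Starting from $I(\psi_1)=1$ and using $I\le\|\cdot\|^2$, we obtain $\Theta(k\eps)\ge\exp(-4C_1^2\Lambda_jk\eps)$ for every integer $k\ge0$. Since $\Theta$ is submultiplicative,
$$
\frac{\log\Theta(t)}t\ge\lim_{s\to\infty}\frac{\log\Theta(s)}s\ge-4C_1^2\Lambda_j\ge-8C_1^2M^m\Lambda\qquad\text{for all }t>0 .\qedhere
$$
\end{proof}

\begin{rem}\label{rem:ex}
We justify the two examples of the introduction. By the inequalities of Korn and Poincar\'e, an admissible pair can be written $(R,\vartheta_0)+w$ with $R\in\cR_\Omega$, $\vartheta_0\in\R$ and $\|w\|_{H^1}^2\lesssim\cA(u,\vartheta)$. For constant $\alpha>0$, the trace theorem then gives $\Lambda\gtrsim\min(1,\alpha/\eps)$. The converse follows from Lemma~\ref{lem:eig} and the test pair $(0,1)$.

Now let $\alpha$ be the indicator of a cap $\Gamma$ of small radius $r$ and center $x_0$ on the unit sphere of $\R^3$. We have $\|w\|_{L^2(\Gamma)}^2\lesssim r\|w\|_{L^4(\partial\Omega)}^2\lesssim r\,\cA(u,\vartheta)$. Hence
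$$
r^4\|(R,\vartheta_0)\|_{L^2(\Omega)}^2\lesssim\|(R,\vartheta_0)\|_{L^2(\Gamma)}^2\lesssim(\eps+r)\,\cA(u,\vartheta),
$$
and $\Lambda\gtrsim r^4/(r+\eps)$. Conversely, let $R$ be the rotation field about the axis through $x_0$. Testing with $u=R$ gives $\Lambda\lesssim r^4/\eps$. Testing with $u=\chi(|x-x_0|/r)R$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$, gives $\Lambda\lesssim r^3$.
\end{rem}

\section{General walls and domains with cusps}\label{sec:wall}

\begin{proof}[Proof of Theorem~\ref{theo:wall}]
If $f\in\ker\sL$ then $\delta(f)=0$, so $f\in\cN$ by Proposition~\ref{prop:macro}. As $S(t)$ is a contraction semigroup, $(\ker\sL)^\perp$ is invariant. Let $f\in\Dom(\sL)\cap(\ker\sL)^\perp$. Projecting, we may assume that the function $\phi_0$ of Proposition~\ref{prop:macro} lies in $\cN':=\cN\cap(\ker\sL)^\perp$. For $\tau,s\in(0,1/2)$,
$$
\|S(\eps s)\phi_0-\phi_0\|\le\|\phi_0-g(\tau)\|+\|g(\tau+s)-\phi_0\| .
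$$
Integrating in $\tau$ gives $\sup_{s<1/2}\|S(\eps s)\phi_0-\phi_0\|\lesssim\sqrt\delta$. This supremum is a norm on the finite-dimensional space $\cN'$, so $\|\phi_0\|^2\le C_\sL\,\delta$. Consequently,
$$
\|f\|^2=2\eps\delta+\|g(1)\|^2\le2\delta+\int_0^1\|g\|^2\dd\tau\le C'_\sL\,\delta .
$$
We conclude with the scalar product \eqref{eq:norm}.
\end{proof}

Finally, we show that some regularity of the domain is necessary. For $p>1$, the cusp
$$
\Omega_p:=\{x=(x_1,x')\in\R\times\R^{d-1};\ 0<x_1<1,\ |x'|<x_1^p\}
$$
is of class $C^{0,1/p}$. Its boundary has finite area and is Lipschitz away from the tip. Take $\eps=1$ and $\sC=\pi-1$. Consider either diffuse reflection ($\alpha\equiv1$) or the bounce-back law $\gamma_-f(x,v)=\gamma_+f(x,-v)$. Steps~1 and 2 of the proof of Proposition~\ref{prop:exist} show, in both cases, that the closure $\sL$ of $-\sT+\sC$ is a realization.

\begin{prop}\label{prop:cusp}
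Assume $p>1$ for the bounce-back law, and $p>2$ for diffuse reflection. For every $t\ge0$, the operator $S(t)$ has norm $1$ on every closed subspace of $\cH$ of finite codimension.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:cusp}]
Fix $0\ne\chi\in C_c^\infty(1,2)$. For small $r$, set
$$
\chi_r(x):=\chi(x_1/r),\qquad O_r:=\Omega_p\cap\{r<x_1<2r\},\qquad\eta:=r^{p-1},
$$
so that $\|\chi_r\|^2\asymp|O_r|\asymp r^{1+p(d-1)}$. Let $f_r(x,v)$ be the mean of $\chi_r$ on the chord through $x$ with direction $v$. It is bounded and even in $v$, and it is the orthogonal projection of $\chi_r$ on the functions that are constant on chords.

For a unit direction $\xi$, write $\theta:=|\xi'|$. If $\theta$ exceeds a large multiple of $\eta$, a chord meeting $O_r$ has length $\lesssim r^p/\theta$. So, for all $\theta$, the oscillation of $\chi_r$ on such a chord is $\lesssim\eta/(\eta+\theta)$. It follows that, as $r\to0$,
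$$
\|f_r-\chi_r\|^2=\la\chi_r-f_r,\chi_r\ra\lesssim|O_r|\int_{\mathbf S^{d-1}}\frac\eta{\eta+\theta}\dd\xi=o(\|\chi_r\|^2).
$$
In particular, $f_r/\|f_r\|\rightharpoonup0$. The chords of direction $\xi$ that meet $O_r$ have total measure at most $\int_{\partial O_r}|n\cdot\xi|\dd\sigma\lesssim r^{1+p(d-2)}(\eta+\theta)$. Hence
$$
\|\gamma_+f_r-\chi_r\|_{L^2(\Sigma_+)}^2\lesssim r^{1+p(d-2)}\int_{\mathbf S^{d-1}}\frac{\eta^2}{\eta+\theta}\dd\xi\lesssim r^{p-2}\log(1/r)\,\|\chi_r\|^2 .
$$

Let $f\in\Dom(\sT)$. We have $\la\sC f,f_r\ra=-\la f^\perp,f_r-\chi_r\ra$. Since $v\cdot\nabla f_r=0$ and $f_r$ is even, Green's formula gives $\la\sT f,f_r\ra=0$ for the bounce-back law, and
$$
\la\sT f,f_r\ra=\int_{\Sigma_+}D^\perp\gamma_+f\,(\gamma_+f_r-\chi_r)
$$
for diffuse reflection. Under the stated conditions on $p$, we obtain
$$
|\la\sL f,f_r\ra|\le o(1)\,\|f_r\|\,\cD(f)^{1/2},
$$
uniformly in $f$, and this extends to $\Dom(\sL)$. Arguing as for \eqref{eq:drift}, we get $\|S(t)f_r\|\ge(1-o(1)\sqrt t)\|f_r\|$. As $f_r/\|f_r\|$ tends weakly to $0$, the claim follows.
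\end{proof}

We do not know whether the gap persists for diffuse reflection when $1<p\le2$.

\end{document}
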